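\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{algorithm,algorithmic}
\floatname{algorithm}{Procedure}
\newcommand{\eps}{\epsilon}
\newcommand{\restatethm}[2]{\medskip\noindent{\bf Theorem~#1.} \textit{#2}\medskip}

\title{Short Proofs for Near-Optimal Impartial Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the {\em impartial selection} problem, agents vote for one another, and a winner must be chosen so that no agent's ballot affects her own chances. Bousquet, Norin and Vetta proved that their slicing mechanism is $(1-\eps)$-optimal whenever some agent receives at least $M_\eps=O(\eps^{-8})$ votes, however many agents there are. We give a short proof of this theorem, using one union bound and one greedy walk, with $M_\eps=O(\eps^{-6}\log\frac1\eps)$.\\
We also show that the existence of a near-optimal mechanism can be proved without sampling or concentration inequalities. It suffices to give each agent a capped random bonus and compare the agents in pairs. For this mechanism, $O(\eps^{-2}\log\frac1\eps)$ votes are enough.
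\end{abstract}

\section{Introduction}

Suppose a society awards a prize to one of its members, and each member may endorse any number of the others. The prize should go to someone with many endorsements. But the members want it for themselves, and may withhold support from a rival. We therefore ask for an {\em impartial} mechanism, in which nobody's ballot has any influence on whether she wins.

This problem is due to Holzman and Moulin~\cite{HM13} and to Alon et al.~\cite{AFPT11}. The votes form a directed graph, and a mechanism is $\alpha$-optimal if the expected in-degree of the winner is at least $\alpha$ times the maximum in-degree $\Delta$. Alon et al.\ showed that no deterministic mechanism achieves any $\alpha>0$, and that no randomized one achieves $\alpha>\frac12$. Fischer and Klimm~\cite{FK15} attained $\frac12$ with the permutation mechanism.

The examples behind the bound $\frac12$ have tiny in-degrees. Bousquet, Norin and Vetta~\cite{BNV14} showed that the loss disappears as $\Delta$ grows: their {\em slicing mechanism} is $(1-\eps)$-optimal once $\Delta$ exceeds a constant of order $\eps^{-8}$. The difficulty is that this constant may not depend on the number $n$ of agents, which rules out a union bound over all agents. Caragiannis et al.~\cite{CCP19} later gave a very simple sampling mechanism, but its additive error of $O(n^{2/3}\log^{1/3}n)$ grows with $n$, so it does not yield the theorem. We know of no earlier proof other than the original.

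Our first result is a short proof of that theorem~\cite[Theorem~2]{BNV14}, for the same mechanism and with a smaller constant.

\begin{theorem}\label{thm:slice}
Let $0<\eps<1$. The slicing mechanism with parameter $\eps/8$ is impartial, and it is $(1-\eps)$-optimal on all graphs with $\Delta\ge M_\eps$, where $M_\eps=O(\eps^{-6}\log\frac1\eps)$.
\end{theorem}

From~\cite{BNV14} we keep two ideas, both proved again below: the leader's vote count never falls, and estimates need only be accurate near a most popular vertex. The original proof then determines which slices the nearby vertices can occupy. It distinguishes three cases, two of which need a further probabilistic lemma about large sets of good candidates. We replace all of this by a walk. We start at a most popular vertex and keep moving to a voter whom the mechanism examines later. The vertex at which we get stuck certifies that the winner is good.

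If any near-optimal mechanism will do, then the slices can be dropped as well. Our second result, proved independently of the first, concerns what we call the {\em duel mechanism}.

\begin{theorem}\label{thm:duel}
Let $0<\eps<1$. The duel mechanism with parameter $\eps/8$ is impartial, and it is $(1-\eps)$-optimal on all graphs with $\Delta\ge M'_\eps$, where $M'_\eps=O(\eps^{-2}\log\frac1\eps)$.
\end{theorem}

The duel mechanism is a randomly perturbed form of {\em approval voting with default}, a deterministic rule of Caragiannis et al.~\cite{CCP21} that builds on one of Holzman and Moulin~\cite{HM13}. In~\cite{CCP21} the votes are random, and near-ties are controlled by a hazard-rate estimate. Here the votes are arbitrary and the mechanism supplies the randomness. Exponential perturbations are familiar from online learning~\cite{KV05} and private selection~\cite{DR14}, and conditioning on all perturbations but one is the method of the isolation lemma~\cite{MVV87}. What we add is a cap on each perturbation, and a counting argument that pays for the cap in terms of $\Delta$ rather than $n$.

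Both theorems concern a single winner. We do not treat the extension to several winners that is sketched at the end of~\cite{BNV14}.

\section{The Model}

Let $G=(V,A)$ be a directed graph on $V=\{1,\dots,n\}$ without loops or multiple arcs. If $uv\in A$, we say that $u$ {\em votes for} $v$, or is a {\em voter} of $v$. We write $d_Y(v)$ for the number of voters of $v$ in a set $Y$, and put $d(v)=d_V(v)$ and $\Delta=\max_v d(v)$.

A mechanism assigns to each graph a random vertex, the winner. It is {\em impartial} if changing the arcs that leave a vertex never changes the probability that this vertex wins. It is {\em $\alpha$-optimal} on $G$ if the winner has expected in-degree at least $\alpha\Delta$.

Throughout, ties are broken in favor of the smaller label, and
\[ p=\eps/8<1/8, \qquad L=\ln(1/p)>2. \]

\section{The Slicing Mechanism}

In this section we prove the theorem of Bousquet, Norin and Vetta.

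\restatethm{\ref{thm:slice}}{The slicing mechanism with parameter $p=\eps/8$ is impartial, and it is $(1-\eps)$-optimal whenever $\Delta\ge M_\eps:=30L/p^6$.}

The mechanism is given in Procedure~\ref{alg:slice}. It estimates the in-degrees from a sample, sorts the unsampled vertices into slices by their estimates, and splits each slice at random into two blocks. It then reveals the votes block by block, always sparing the current leader.

\begin{algorithm}[ht]
\caption{The Slicing Mechanism}\label{alg:slice}
\begin{algorithmic}
\STATE {\bf Sampling phase}
\STATE Put each vertex in $X$ independently with probability $p$. If $X=V$, elect vertex $1$.
\STATE For $v\notin X$, let $d_e(v)=d_X(v)/p$. Let $\Delta_e=\max_{v\notin X}d_e(v)$.
\STATE {\bf Slicing phase}
\STATE Let $\tau=\lceil 1/p^2\rceil$. Put each $v\notin X$ in the first of the slices $S_1,\dots,S_\tau$ whose index $i$ satisfies $d_e(v)\le ip^2\Delta_e$.
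\STATE {\bf Election phase}
\STATE Mark each vertex independently as {\em late} with probability $p$, and {\em early} otherwise.
\STATE Let $B_0=X$. Let the blocks $B_{2i-1}$ and $B_{2i}$ be the early and late parts of $S_i$.
\FOR{$j=0$ to $2\tau$}
\STATE $R_j\gets (B_0\cup\dots\cup B_j)\setminus\{z_{j-1}\}$ \hfill [for $j=0$, take $R_0=X$]
\STATE $z_j\gets$ a vertex $v\notin R_j$ maximizing $d_{R_j}(v)$
\ENDFOR
\STATE Elect $z_{2\tau}$.
\end{algorithmic}
\end{algorithm}

This is the mechanism of~\cite{BNV14} with its coins tossed in advance. The early vertices are those revealed in the first pass over a slice, and $z_{2i-1},z_{2i}$ are the leaders called $y_i',y_i$ there. The parameter is also the same, since the proof in~\cite{BNV14} ends with the ratio $1-8p$.\footnote{As the text of~\cite{BNV14} prescribes, the slices form a partition, and a deposed leader is revealed only once its slice has been reached. The pseudocode there omits the second proviso, but the analysis uses it (Lemma~4 there), and it is necessary. Let $x$ have $\Delta$ voters, each with $\Delta/2$ private voters of in-degree zero. Without the proviso, $x$ is sampled, or is deposed and eliminated during the first slice, with probability tending to $1$ as $\Delta$ grows.}

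Since $z_j\notin R_j$, we have $X=R_0\subseteq R_1\subseteq\dots\subseteq R_{2\tau}$. Now fix the coins, with $X\ne V$. The mechanism reads only the votes of $R_{2\tau}$, and this set does not contain the winner. So the winner still wins after any change to her votes. As such changes are reversible, no loser can become the winner by changing her votes either. Hence the mechanism is impartial.

\subsection{Analysis of the Sampling and Slicing Phases}

We use one standard inequality.

\begin{theorem}[Hoeffding~\cite{H63}]\label{thm:hoeffding}
If $Z$ is binomial with $m\le\Delta$ trials and success probability $p$, then $\Pr[\,|Z-pm|\ge t\,]\le 2e^{-2t^2/\Delta}$ for all $t>0$.
\end{theorem}

For $v\notin X$, let $m(v)$ be the number of voters of $v$ in the slice of $v$, and let $\ell(v)$ be the number of these that are late. Call $v\notin X$ {\em typical} if
\[ |d_X(v)-p\,d(v)|\le p^2\Delta \qquad\text{and}\qquad |\ell(v)-p\,m(v)|\le p^2\Delta. \]
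Fix a vertex $x$ of in-degree $\Delta$. Let $N$ be the set of vertices that have a directed path of length less than $2\tau$ to $x$. Note that $N$ does not depend on the coins.

\begin{lemma}\label{lem:typical}
If $\Delta\ge M_\eps$ then, with probability at least $1-p$, every vertex of $N\setminus X$ is typical.
\end{lemma}
\begin{proof}
The variable $d_X(v)$ is binomial with $d(v)$ trials. Given $X$, the slices are fixed, and $\ell(v)$ is binomial with $m(v)$ trials. By Theorem~\ref{thm:hoeffding}, each of the two conditions fails with probability at most $2e^{-2p^4\Delta}$. Also $|N|\le1+\Delta+\dots+\Delta^{2\tau-1}\le\Delta^{2\tau}$. So the total failure probability is at most $4\Delta^{2\tau}e^{-2p^4\Delta}$.

It remains to check the constant. As $\ln M_\eps\le 9L$, we have $\Delta/\ln\Delta\ge M_\eps/\ln M_\eps\ge3/p^6$. Thus $2\tau\ln\Delta\le 3p^{-2}\ln\Delta\le p^4\Delta$, and the failure probability is at most $4e^{-p^4\Delta}\le p$.\qed
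\end{proof}

\subsection{Analysis of the Election Phase}

The winner does essentially as well as any unsampled vertex does among the blocks that precede it.

\begin{lemma}\label{lem:leader}
If a vertex $y\notin X$ has $k$ voters in blocks earlier than its own, then the winner has in-degree at least $k-1$.
\end{lemma}
\begin{proof}
Let $y\in B_{j+1}$. The set $R_j$ excludes $y$ and contains all but at most one vertex of $B_0\cup\dots\cup B_j$. So $d_{R_j}(z_j)\ge d_{R_j}(y)\ge k-1$. The leader's count never falls afterwards, because $z_i\notin R_{i+1}$ and $R_i\subseteq R_{i+1}$ give $d_{R_{i+1}}(z_{i+1})\ge d_{R_{i+1}}(z_i)\ge d_{R_i}(z_i)$.\qed
\end{proof}

The walk now finds a suitable vertex $y$.

\medskip\noindent{\em Proof of Theorem~\ref{thm:slice}.}
By Lemma~\ref{lem:typical}, with probability at least $1-2p$ we have $x\notin X$ and all of $N\setminus X$ is typical. Assume this happens.

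Start at $x$. As long as the current vertex has a voter in a later block, move to such a voter. The walk stays within $B_1,\dots,B_{2\tau}$, so it stops after fewer than $2\tau$ steps, at a vertex $y\in N\setminus X$. Thus $y$ is typical and has no voter in a later block.

{\em The vertex $y$ has many voters.} Its slice is no earlier than that of $x$, and each slice has width $p^2\Delta_e\le p\Delta$, because $\Delta_e\le\Delta/p$. So $d_e(y)\ge d_e(x)-p\Delta$. The estimates of the typical vertices $x$ and $y$ are each accurate to within $p\Delta$. Hence $d(y)\ge(1-3p)\Delta$.

{\em Few of them share its block.} If $y$ is late, their number is $\ell(y)\le p\,m(y)+p^2\Delta\le2p\Delta$. If $y$ is early, then $\ell(y)=0$, since the late part of its slice is a later block. Typicality then gives $m(y)\le p\Delta$.

So $y$ has at least $(1-5p)\Delta$ voters in earlier blocks. By Lemma~\ref{lem:leader}, the winner has in-degree at least $(1-5p)\Delta-1\ge(1-6p)\Delta$. Its expected in-degree is therefore at least $(1-2p)(1-6p)\Delta\ge(1-\eps)\Delta$.\qed

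\section{The Duel Mechanism}

In this section we construct a near-optimal mechanism directly. Nothing from the previous section is used.

\restatethm{\ref{thm:duel}}{The duel mechanism with parameter $p=\eps/8$ is impartial, and it is $(1-\eps)$-optimal whenever $\Delta\ge M'_\eps:=12L/p^2+1$.}

The mechanism is given in Procedure~\ref{alg:duel}. Each vertex receives a random bonus, capped at a $p$-fraction of its votes. The cap prevents an unpopular vertex from winning by luck when $n$ is huge. Every two vertices then compare scores, ignoring each other's votes.

\begin{algorithm}[ht]
\caption{The Duel Mechanism}\label{alg:duel}
\begin{algorithmic}
\STATE Discard the votes of vertex $n$.
\STATE Draw independent bonuses $b_v$ with $\Pr[b_v>t]=e^{-pt}$ for $t\ge0$.
\STATE Define the scores $s_Y(v)=d_Y(v)+\min\{b_v,\;p\,d_Y(v)\}$.
\STATE For $u\ne v$, say $v$ {\em beats} $u$ if $s_{V\setminus\{u\}}(v)>s_{V\setminus\{v\}}(u)$, with ties to the smaller label.
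\STATE If some vertex beats all the others, elect it. Otherwise elect vertex $n$.
\end{algorithmic}
\end{algorithm}

At most one vertex can beat all the others. A vertex $v\neq n$ is elected exactly when it wins all its duels, and none of these uses its votes. The votes of $n$ are never used. Hence the mechanism is impartial.

From now on, arcs and degrees refer to the graph left after discarding the votes of $n$. Let $D\ge\Delta-1$ be its maximum in-degree. Write $s=s_V$, and let $w$ be the vertex of highest score $s$. Then
\begin{equation}\label{eq:top}
(1+p)\,d(w)\ \ge\ s(w)\ \ge\ D,
\end{equation}
so we would like $w$ to win. Call $u$ a {\em spoiler} if $u$ votes for $w$ and $s(u)\ge s(w)-2$. Ignoring a vote for a vertex lowers its score by at most $1+p\le2$, and never raises it. So only a spoiler can beat $w$.

Spoilers are rare because a vertex is much less likely to finish just behind the top than to finish on top, unless its bonus nearly reaches the cap.

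\begin{lemma}\label{lem:spoiler}
If $D\ge12L/p^2$, then a spoiler exists with probability at most $4p$.
\end{lemma}
\begin{proof}
A spoiler $u$ has $(1+p)\,d(u)\ge D-2$, and so $d(u)\ge D/2$. Fix a vertex $u$ with $d(u)\ge D/2$ and condition on all bonuses except $b_u$. This determines the vertex $w_u$ of highest score $s$ in $V\setminus\{u\}$, and the gap $a=s(w_u)-d(u)$. If $u$ is a spoiler then $w=w_u$, so $u$ votes for $w_u$ and
\[ a-2\ \le\ \min\{b_u,\;p\,d(u)\}\ \le\ a. \]

Suppose first that $a<p\,d(u)$. Then $u$ is a spoiler only if $a-2\le b_u\le a$, whereas $b_u>a$ makes $u=w$. For every real $a$, the exponential distribution satisfies
\[ \Pr[a-2\le b_u\le a]\ \le\ (e^{2p}-1)\Pr[b_u>a]. \]
Suppose instead that $a\ge p\,d(u)$. Then $u$ is a spoiler only if it votes for $w_u$ and $b_u\ge pD/2-2$. The latter has probability at most $e^{2p-p^2D/2}$. Averaging over the other bonuses gives
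\[ \Pr[u\text{ is a spoiler}]\ \le\ (e^{2p}-1)\Pr[u=w]+e^{2p-p^2D/2}\,\Pr[u\text{ votes for }w_u]. \]

Now sum over $u$. Exactly one vertex equals $w$. At most $D+1$ vertices $u$ vote for $w_u$, because $w_u=w$ for all $u\ne w$. So a spoiler exists with probability at most
\[ (e^{2p}-1)+(D+1)\,e^{2p-p^2D/2}\ \le\ 3p+2De^{-p^2D/2}. \]
The last term decreases in $D$ for $D\ge2/p^2$, and at $D=12L/p^2$ it equals $24Lp^4\le24p^3\le p$.\qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:duel}.}
By Lemma~\ref{lem:spoiler}, $w$ is elected with probability at least $1-4p$. By~(\ref{eq:top}), the expected in-degree of the winner is at least
\[ \frac{1-4p}{1+p}\,(\Delta-1)\ \ge\ (1-5p)(1-p)\,\Delta\ \ge\ (1-\eps)\,\Delta. \]
Restoring the votes of $n$ can only increase it.\qed

\medskip
We end with a remark. If the error may depend on $n$, the cap can be removed. Then the first case in the proof of Lemma~\ref{lem:spoiler} applies to every $u$, so a spoiler exists with probability at most $3p$ on every graph. Moreover $d(w)\ge D-\max_vb_v$, and $\mathrm{E}[\max_vb_v]\le(1+\ln n)/p$. The winner's expected in-degree is therefore within $1+3pn+(1+\ln n)/p$ of $\Delta$. Taking $p$ of order $\sqrt{(\log n)/n}$ gives additive error $O(\sqrt{n\log n})$, compared with $O(n^{2/3}\log^{1/3}n)$ in~\cite{CCP19}.

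\end{document}
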